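# Exact congruences and an effective bound for the λ-invariant of BDP p-adic L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that congruent newforms satisfying the Heegner hypothesis have congruent Bertolini–Darmon–Prasanna (BDP) $p$-adic $L$-functions, up to Euler factors. We prove that the two congruences have exactly the same depth. The only hypothesis on $p$ is that it splits in the quadratic field. We also show that $\mu=0$ always holds, and that $\lambda$ is bounded by an effective polynomial in the tame level, independently of the weight. An effectively bounded number of coefficients of the $p$-adic $L$-function determines the residual Galois representation, and we obtain an effective form of Mazur's conjecture on Heegner points and cycles at split primes. The main tool is a multiplicity estimate for Serre–Tate expansions in characteristic $p$.

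## 1. Introduction

### 1.1 Setting

Let $K$ be an imaginary quadratic field of discriminant $-D$ and class number $h$. Let $p=\mathfrak p\bar{\mathfrak p}$ be any prime that splits in $K$, and view $K$ inside $K_{\mathfrak p}=\mathbb Q_p$. Fix a prime $\mathfrak l$ above each split or ramified prime $\ell\ne p$.

Let $\tilde\Gamma$ be the Galois group over $K$ of the union of the ring class fields of $p$-power conductor. Let $\Delta$ be its torsion subgroup, and let $\pi:\tilde\Gamma\to\Gamma=\tilde\Gamma/\Delta\cong\mathbb Z_p$ be the projection. Write $\sigma_{\mathfrak a}\in\tilde\Gamma$ for the geometric Artin symbol of an ideal $\mathfrak a$ prime to $p$.

Put $k=\bar{\mathbb F}_p$. Let $\mathcal O$ be the ring of integers of a large enough finite extension of $W(k)[1/p]$, with uniformizer $\varpi$ and valuation $v$ normalized by $v(\varpi)=1$. For $L=\sum c_nT^n$ in $\Lambda=\mathcal O[[\Gamma]]=\mathcal O[[T]]$, put $\mu(L)=\min v(c_n)$. Let $\lambda(L)$ be the first index at which this minimum is attained.

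Call a newform $f=\sum a_nq^n$ *admissible of tame level $N$* if it has weight $2r\ge2$ on $\Gamma_0(Np^\nu)$, where $\nu\geq0$, $p\nmid N$, and every prime factor of $N$ splits in $K$. Put $b_n(f)=a_nn^{-r}$. Let $\rho_f$ be the self-dual twist of its Galois representation. For $\ell\nmid pN$, the geometric Frobenius has characteristic polynomial $X^2-b_\ell(f)X+\ell^{-1}$. Let $\bar\rho_f$ be the semisimplified reduction.

Let $\mathscr L_{\mathfrak p}(f)\in\mathcal O[[\tilde\Gamma]]$ be the BDP measure [BDP, Br, CH], normalized as in [Ng]. Its definition is recalled in §4.1. The defining formula makes sense when $p=2$ or $\nu>0$, and we use it in those cases too.

Fix a finite-order character $\chi:\tilde\Gamma\to\mathcal O^\times$. Let $L_\chi(f)\in\Lambda$ be the image of $(\sqrt{-D})^{-r}\mathscr L_{\mathfrak p}(f)$ under $\sigma\mapsto\chi(\sigma)\pi(\sigma)$. For split $\ell\neq p$ put
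$$
\gamma_\ell=\chi(\sigma_{\bar{\mathfrak l}})\pi(\sigma_{\bar{\mathfrak l}}),\qquad
\mathscr P_\ell(f)=1-b_\ell(f)\gamma_\ell+\epsilon_\ell\,\ell^{-1}\gamma_\ell^2,
$$
where $\epsilon_\ell=0$ if $\ell\mid N$ and $\epsilon_\ell=1$ otherwise. For admissible $f_1,f_2$ of tame levels $N_1,N_2$, put
$$
L_i^*=L_\chi(f_i)\prod_{\ell\mid N_1N_2}\mathscr P_\ell(f_i).
$$

### 1.2 Previous results

**Congruences.** Kriz and Li [KL] proved congruences between logarithms of Heegner points. Lei, Müller and Xia [LMX] compared Iwasawa invariants in weight 2. They also allow inert primes in the level, which we do not treat.

In general weight, the best result I know is Nguyen's [Ng, Theorem A]. It takes $\chi=1$ and levels prime to $p$, with $p\nmid 2(2r_i-1)!\,\varphi(N_i)$. It asserts that a congruence modulo $\varpi^m$ between the Galois representations implies $L_1^*\equiv L_2^*\pmod{\varpi^m}$. It follows that $\mu=0$ holds for both forms or for neither, and a formula relates the two $\lambda$-invariants if $\mu=0$. (See Remark 5.2 for our normalizing unit $(\sqrt{-D})^{-r}$.)

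**The $\mu$-invariant.** For odd $p$, Hsieh [Hs, Theorem B] proved $\mu=0$ when $\bar\rho_f|_{G_K}$ is absolutely irreducible; see also Burungale [Bu]. Eisenstein cases are treated under further hypotheses in [CGLS, KY]. These results rest on Hida's linear independence theorem [Hi] or its analogue for Shimura curves. That theorem is qualitative and gives no bound for $\lambda$.

**Mazur's conjecture.** Cornut [Co] and Vatsal [Va] proved the non-vanishing of Heegner points of large $p$-power conductor. Castella and Hsieh [CH] treated higher weight, and Zhang [Zh] gives recent strengthenings.

I know of no earlier converse to the congruence theorem. Nor do I know an explicit general bound for $\lambda$, or for the conductor in Mazur's conjecture.

### 1.3 Results

The constants $C,C_0,C_1,\dots$ are absolute, effectively computable positive integers. Implied constants are also absolute and effective. Put
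$$
B(x)=(pDx)^{(ph)^{Cph}} .
$$

**Theorem 1.** *For a suitable $C$, the following hold for all $K,p,\chi$ as above and all admissible newforms.*

*(a) If $f$ has tame level $N$, then $\mu(L_\chi(f))=0$ and $\lambda(L_\chi(f))<B(N)$.*

*(b) For $f_1,f_2$ of arbitrary weights,*
$$
\mu(L_1^*-L_2^*)=\min_{g\in G_{\mathbb Q}}v\big(\operatorname{tr}\rho_{f_1}(g)-\operatorname{tr}\rho_{f_2}(g)\big).
$$
*Thus $L_1^*\equiv L_2^*\pmod{\varpi^m}$ if and only if the traces are congruent modulo $\varpi^m$.*

*(c) We have $\bar\rho_{f_1}\cong\bar\rho_{f_2}$ if and only if $L_1^*\equiv L_2^*\pmod{(\varpi,\,T^{B(N_1N_2)})}$. In that case*
$$
\lambda(L_\chi(f_1))+\sum_{\ell\mid N_1N_2}\lambda(\mathscr P_\ell(f_1))
=\lambda(L_\chi(f_2))+\sum_{\ell\mid N_1N_2}\lambda(\mathscr P_\ell(f_2)).
$$

**Corollary 2 (effective non-vanishing).** *Let $f$ be admissible of tame level $N$. If $\psi$ is a character of $\tilde\Gamma$ of finite order greater than $[\mathbb Q(f):\mathbb Q]\,B(N)$, then $\mathscr L_{\mathfrak p}(f)(\psi)\ne0$.*

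*Assume in addition the running hypotheses of [CH], in particular that $\nu=0$, that $p\nmid2(2r-1)!\,\varphi(N)$, and that $D>3$ is odd. Then the generalized Heegner class $z_{f,\psi}$ is nonzero.*

Theorem 1 removes Nguyen's restrictions on $p$, makes his implication an equivalence, and makes his $\lambda$-formula unconditional. For odd $p$, the qualitative statements could also be obtained by combining §4 with Hida's theorem. The bounds need the new ingredient, Theorem 3.1, which is a quantitative form of Hida's theorem for modular curves. Its proof does not use Hida's theorem.

Several ideas are borrowed. The reduction of a $\mu$-invariant to an independence statement is due to Sinnott and Hida. The separate treatment of ramified primes follows Cornut, Vatsal and Hida. Chai and Hida used $p$-adic monodromy to recognize Hecke correspondences; see also Jiang [Ji]. The method of differentiating and eliminating comes from zero estimates in transcendence theory, as in work of Brownawell–Masser and Nesterenko.

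## 2. Standard facts

A *trivialization* of an ordinary elliptic curve $E$ is an embedding $\eta:\mu_{p^\infty}\hookrightarrow E$. Katz's $p$-adic modular functions are functions of trivialized curves with a prime-to-$p$ level structure; we allow poles at the cusps. The group $\mathbb Z_p^\times$ acts on them through $\eta$, and acts by $g^w$ on forms of weight $w$. We use the following facts from [Ka1, Ch. V], [Ka2], [KM, Ch. 12] and [Ho], with the sign conventions of [CH].

**(F1) The $q$-expansion principle.** A $p$-adic modular function on $\Gamma_0(N)$ or $\Gamma_1(N)$ is determined by its $q$-expansion. Over $\mathcal O$, it is divisible by $\varpi$ if and only if its $q$-expansion is. A classical form of weight $w$ on $\Gamma_0(Np^\nu)$ with integral $q$-expansion is a $p$-adic modular form of weight $w$ on $\Gamma_0(N)$.

**(F2) Serre–Tate theory.** Deformations $\mathcal E$ of a trivialized curve $(E,\eta)$ over $k$ are classified by a parameter $t(\mathcal E)\in\widehat{\mathbb G}_m$. Let $\phi:E\to E'$ be an isogeny with $\phi\eta=u\eta'$, where $u\in\mathbb Z_p$. Then $\phi$ lifts to $\mathcal E\to\mathcal E'$ if and only if
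$$
t(\mathcal E)^u=t(\mathcal E')^{(\deg\phi)/u}.
$$
The value of a $p$-adic modular function $F$ on the universal deformation is a power series in $t-1$. We write it as $F(t)=\int_{\mathbb Z_p}t^x\,dF(x)$ for a measure $dF$ on $\mathbb Z_p$.

**(F3) Twisting.** Let $\theta=q\,d/dq$. Every continuous function $\phi$ on $\mathbb Z_p$ gives an operator $\phi(\theta)$ on $p$-adic modular functions. It sends $\sum a_nq^n$ to $\sum\phi(n)a_nq^n$, and it multiplies each measure $dF$ by $\phi$. For $g\in\mathbb Z_p^\times$ we have $g\,\phi(\theta)\,g^{-1}=\phi(g^2\theta)$.

**(F4) Igusa's theorem.** Let $S\in\mathbb F_p[j]$ be the monic separable polynomial whose roots are the supersingular invariants. Its degree is less than $p$. Let $\mathbb V_m$ be the ring of level-one $p$-adic modular functions over $\mathbb F_p$ fixed by $1+p^m\mathbb Z_p$. It is the coordinate ring of a smooth, geometrically connected curve. This curve is a finite Galois cover of $\operatorname{Spec}\mathbb F_p[j,1/S]$ with group
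$$
G_m=(\mathbb Z/p^m)^\times/\{\pm1\},
$$
and the cover is étale away from $j=0,1728$.

By (F3), the characteristic functions of the cosets of $p^m\mathbb Z_p$ give a decomposition
$$
\mathbb V_m=\bigoplus_{c\in\mathbb Z/p^m}\mathbb V_m[c].
$$
The $q$-expansions show that this is a ring grading, and that $\theta$ acts on $\mathbb V_m[c]$ by $c$. Moreover,
$$
g\mathbb V_m[c]=\mathbb V_m[g^{-2}c],\qquad F(t)\in t^c\,k[[(t-1)^{p^m}]]\quad\text{for }F\in\mathbb V_m[c].\tag{2.1}
$$

## 3. A multiplicity estimate

Put $R=k[[t-1]]$, and let $\operatorname{ord}$ be its valuation. Note that $\operatorname{ord}(t^c-1)=|c|_p^{-1}$ for $c\in\mathbb Z_p$.

**Theorem 3.1.** *Let $A_1,\dots,A_s$ be ordinary elliptic curves over a field $\mathbb F\subset k$ with $q_0$ elements, all isogenous over $\mathbb F$. Choose trivializations over $k$ and elements $a_i\in\mathbb Z_p^\times$. Let $\mathcal E_i/R$ be the deformation of $A_i$ with parameter $t^{a_i}$, and put $J_i=j(\mathcal E_i)$. Suppose that an integer $\kappa\ge1$ has the following property.*

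*(D) If $i\ne l$ and an isogeny $A_i\to A_l$ of degree $M$ over $k$ lifts to $\mathcal E_i\to\mathcal E_l$ modulo $(t-1)^n$, then $n\le(2M)^\kappa$.*

*Then every nonzero $P\in k[X_1,\dots,X_s]$ of total degree at most $d$, where $d\ge1$, satisfies*
$$
\operatorname{ord}P(J_1,\dots,J_s)\le(q_0d)^{\kappa(2s)^{C_0s}}.
$$

We abbreviate $P(J_1,\dots,J_s)$ to $P(J)$. For an irreducible $P$ that does not define a Hecke correspondence, we will construct a polynomial coprime to $P$ that vanishes at $J$ to almost the same order. We then eliminate a variable.

### 3.1 Degree bounds

Let $\mathcal C$ be the integral closure of $k[j,1/S]$ in a finite Galois extension of $k(j)$ with group $G$. Let $\mathcal C_n$ be the space of those $F\in\mathcal C$ for which $S^nF$ is regular above every finite value of $j$, and $j^{-n}F$ is regular above $j=\infty$. These spaces increase with $n$, are stable under $G$, and satisfy $\mathcal C_n\mathcal C_{n'}\subset\mathcal C_{n+n'}$. In $\mathcal C^{\otimes s}$, write $X_i$ for the copy of $j$ in the $i$-th factor.

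**Lemma 3.2.** *Let $Z\in\mathcal C_n^{\otimes s}$ be nonzero. Then*
$$
Q=\Big(\prod_iS(X_i)\Big)^{n|G|^s}\prod_{g\in G^s}gZ
$$
*is a nonzero polynomial in $X_1,\dots,X_s$ of degree at most $spn|G|^s$. If $\operatorname{ev}:\mathcal C^{\otimes s}\to R$ is a $k$-algebra map with $\operatorname{ev}(X_i)=J_i$, then $\operatorname{ord}Q(J)\ge\operatorname{ord}\operatorname{ev}(Z)$.*

*Proof.* The ring $\mathcal C^{\otimes s}$ is a domain, so $Q\neq0$. Put $n'=n|G|^s$. The product of the $gZ$ lies in $(\mathcal C_{n'}^{\otimes s})^{G^s}=(\mathcal C_{n'}^G)^{\otimes s}$. The space $S^{n'}\mathcal C_{n'}^G$ consists of polynomials in $j$ of degree at most $n'(\deg S+1)\le pn'$. Finally, $Z$ divides $Q$ in $\mathcal C^{\otimes s}$. ∎

**Lemma 3.3.** *Take $\mathcal C=\mathbb V_m\otimes k$. Every homogeneous component $j_c\in\mathbb V_m[c]$ of $j$ lies in $\mathcal C_{p^{5m}}$.*

*Proof.* The $q$-expansion of $j_c$ is the reduction of the integral $q$-expansion of the complex function
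$$
\tilde j_c(\tau)=p^{-m}\sum_{b\bmod p^m}e^{-2\pi i bc/p^m}\,j(\tau+b/p^m).
$$
Translation by $b/p^m$ conjugates $\Gamma_1(p^{2m})$ to a subgroup of $\mathrm{SL}_2(\mathbb Z)$ of the same covolume. Hence $j(\tau+b/p^m)$ is a function of degree at most $p^{4m}$ on $X_1(p^{2m})$. So $\tilde j_c$ has degree at most $p^{5m}$.

There is therefore a nonzero polynomial $\Psi(X,Y)$ with $\deg_X\Psi\le p^{5m}$ and $\Psi(j,\tilde j_c)=0$. Both $q$-expansions are rational, so we may take $\Psi$ to be primitive in $\mathbb Z[X,Y]$. Reduction modulo $p$ gives a nontrivial relation $\sum_i\Psi_i(j)j_c^i=0$ with $\deg\Psi_i\le p^{5m}$.

At any place of $k(j)$, the normalized valuations of the nonzero $\Psi_i(j)$ differ by at most $p^{5m}$. Thus $j_c$ has valuation at least $-p^{5m}$ for every extension of that valuation. Since $j_c\in\mathcal C$, the lemma follows. ∎

### 3.2 Modular polynomials

For $p\nmid M$, let $\Phi_M$ be the classical modular polynomial reduced modulo $p$. It is irreducible and separable over $k(X)$, so $\Phi_M(X^{p^\nu},Y)$ is irreducible for every $\nu\geq0$. Call $P$ *modular* if it is a scalar multiple of $\Phi_M(X_i^{p^\nu},X_l)$ for some $M$, $\nu$ and $i\ne l$.

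**Lemma 3.4.** *For $c\in k$ we have $\operatorname{ord}(J_i-c)\le3$. If $P$ is modular of degree at most $d$, then $\operatorname{ord}P(J)\le6d(2d)^\kappa$.*

*Proof.* Let $E/k$ be ordinary. The group $\operatorname{Aut}(E)/\{\pm1\}$ is cyclic of order $w\le3$, and $w$ is prime to $p$. It acts faithfully on the universal deformation ring $k[[x]]$, and we may take $x$ to be an eigenvector. Then $j-j(E)$ is a uniformizer of $k[[x^w]]$. Since $\operatorname{ord}(t^{a_i}-1)=1$, the first assertion follows.

Also, $j(x)-j(x')$ is a unit times $\prod_{\zeta^w=1}(x-\zeta x')$. Hence two elliptic curves over $R$ with ordinary reduction are isomorphic modulo $(t-1)^n$ whenever their $j$-invariants agree modulo $(t-1)^{3n}$.

Now let $P=\Phi_M(X_i^{p^\nu},X_l)$. Up to sign,
$$
P(J)=\prod_H\big(J_l-j(\mathcal E_i^{(p^\nu)}/H)\big),
$$
where $H$ runs over the cyclic subgroups of order $M$. There are at most $d$ factors, and $Mp^\nu\le d$. If a factor has order at least $3n$, we obtain an isogeny $\mathcal E_i\to\mathcal E_l$ of degree $Mp^\nu$ modulo $(t-1)^n$. By (D), $n\le(2d)^\kappa$. So each factor has order at most $6(2d)^\kappa$. ∎

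### 3.3 Monodromy

In this subsection, $P\in\mathbb F[X_1,\dots,X_s]$ is absolutely irreducible of degree at most $d$, and involves all $s\ge2$ variables. Let $L$ be the function field over $\mathbb F$ of the hypersurface $P=0$. Each $X_i$ is nonconstant in $L$.

Choose an elliptic curve over $L$ with invariant $X_i$. Let $\psi_i:G_L\to\mathbb Z_p^\times$ be the square of the character on its étale $p$-adic Tate module. It does not depend on the choice of curve.

**Lemma 3.5.** *There is a constant $C_1\ge4$ with the following property. If $p^n\ge(q_0d)^{C_1}$ and $\psi_i\equiv\psi_l\pmod{p^n}$ for some $i\ne l$, then $s=2$ and $P$ is modular.*

*Proof.* Suppose first that $s\ge3$. Omit one variable other than $X_i$ and $X_l$. The remaining variables are algebraically independent in $L$, and they generate a subfield $L_0$ with $[L:L_0]\le d$. By (F4), $\psi_i/\psi_l$ maps $G_{L_0}$ onto the group of squares in $(\mathbb Z/p^n)^\times$. This group has order at least $p^n/8>d$. So $\psi_i/\psi_l$ is nontrivial modulo $p^n$ on $G_L$, a contradiction. Hence $s=2$.

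Take $N_0=5$ if $p\ne5$, and $N_0=7$ otherwise. The curve $X_1(N_0)\cong\mathbb P^1$ has degree at most $24$ over the $j$-line and carries a semistable universal curve. Let $Y$ be the normalization of a geometric component of the inverse image in $X_1(N_0)^2$ of the projective curve $P=0$. Then:

- $Y$ is defined over an extension $\mathbb F'/\mathbb F$ of degree at most $24^2$;
- $Y$ has genus $O(d^2)$;
- the functions $X_1,X_2$ have degree $O(d)$ on $Y$.

Let $U\subset Y$ be the complement of the poles of $X_1$ and $X_2$. It carries non-isotrivial elliptic curves $E_1,E_2$ with invariants $X_1,X_2$.

Fix a prime $\ell\ne p$, and let $\mathcal F_i=\operatorname{Sym}^2H^1(E_i,\bar{\mathbb Q}_\ell)(1)$, viewed as a lisse sheaf on $U$. It is pure of weight $0$ and self-dual, with trivial determinant. It is tame by semistability. It is geometrically irreducible because the geometric monodromy of $E_i$ is open in $\mathrm{SL}_2(\mathbb Z_\ell)$.

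We claim that $\mathcal F_1$ and $\mathcal F_2$ are geometrically isomorphic. Suppose not, and let $q_1$ be a power of $|\mathbb F'|$. For $y\in U(\mathbb F_{q_1})$, let $a_i(y)$ be the Frobenius trace of $E_{i,y}$. The trace on $\mathcal F_i$ is $\tau_i(y)=a_i(y)^2/q_1-1$, which lies in $[-1,3]$.

By the Grothendieck–Ogg–Shafarevich formula, $H^1_c(U_k,\mathcal F_i\otimes\mathcal F_l)$ has dimension $O(d^2)$. The group $H^2_c$ is $\bar{\mathbb Q}_\ell(-1)$ if $i=l$, and zero otherwise. By Deligne's theorem [De, 3.3.1], the Frobenius eigenvalues on $H^1_c$ have absolute value at most $\sqrt{q_1}$. The trace formula gives
$$
\sum_{y\in U(\mathbb F_{q_1})}(\tau_1(y)-\tau_2(y))^2=2q_1+O(d^2\sqrt{q_1}).
$$
The points where either curve is supersingular contribute $O(pd)$. So for some $q_1\le(q_0d)^{O(1)}$ there is a point $y$ where both curves are ordinary and $a_1(y)^2\ne a_2(y)^2$.

Let $u_i\in\mathbb Z_p^\times$ be the unit root of Frobenius at $y$. Since $a_i(y)=u_i+q_1/u_i$, we have $u_1^2\ne u_2^2$. The hypothesis gives $u_1^2\equiv u_2^2\pmod{p^n}$. The algebraic integer $u_1^2-u_2^2$ has degree at most $4$, and its conjugates have absolute value at most $2q_1$. Taking its norm gives $p^n\le(2q_1)^4$. This is false if $C_1$ is large enough, which proves the claim.

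The geometric homomorphisms $\mathcal F_1\to\mathcal F_2$ form a line. Frobenius acts on this line by a cube root of unity, because both determinants are trivial. So the adjoint representations of $V_\ell E_1$ and $V_\ell E_2$ become isomorphic over a finite extension of $L$. Since $\mathrm{PGL}_2=\mathrm{SO}_3$, the two representations then differ over $\bar{\mathbb Q}_\ell$ by a character. Comparing determinants shows that its square is trivial.

Thus $V_\ell E_1\cong V_\ell E_2$ over a finite extension of $L$. By Tate's isogeny theorem over function fields (Zarhin and Mori; see [MB, Ch. XII]), $E_1$ and $E_2$ are isogenous over $\bar L$.

Take an isogeny of minimal degree. Either it or its dual is a power of Frobenius followed by a cyclic isogeny of degree $M$ prime to $p$. So $P$ divides $\Phi_M(X_1^{p^\nu},X_2)$ or $\Phi_M(X_2^{p^\nu},X_1)$ for some $\nu$, and $P$ is modular. ∎

Let $n$ be the least integer with $p^n\ge(q_0d)^{C_1}$, and put $m=(s-1)n$. The ring
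$$
\mathcal B=\mathbb V_m^{\otimes s}\otimes\mathbb F
$$
is graded by $(\mathbb Z/p^m)^s$. Write $P=\sum_cP_c$ for the homogeneous decomposition of $P$ in $\mathcal B$. With $a=(a_1,\dots,a_s)$, put
$$
P^{[\xi]}=\sum_{a\cdot c=\xi}P_c\qquad(\xi\in\mathbb Z/p^m).
$$

**Proposition 3.6.** *If some prime $\mathfrak P$ of $\mathcal B$ above $(P)$ contains every $P^{[\xi]}$, then $P$ is modular.*

*Proof.* No nonzero polynomial in a single variable lies in $(P)$. By (F4), the cover is étale at $\mathfrak P$. So $\mathcal B_{\mathfrak P}$ is a discrete valuation ring with uniformizer $P$.

Put $\mathcal D=\mathcal B_{\mathfrak P}[z]/(z^{p^m}-1)$. For $b\in(\mathbb Z/p^m)^s$, consider the ring homomorphism
$$
\Theta_b:\mathcal B\to\mathcal D,\qquad \sum_cF_c\longmapsto\sum_cz^{b\cdot c}F_c .
$$
It reduces to the natural inclusion modulo the nilpotent element $z-1$. It therefore extends to an endomorphism of $\mathcal D$ fixing $z$. These extensions satisfy $\Theta_b\Theta_{b'}=\Theta_{b+b'}$. Hence
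$$
\mathcal T=\{b:\Theta_b(P)\in P\mathcal D\}
$$
is a subgroup of the finite group $(\mathbb Z/p^m)^s$. It has three properties.

1. It contains $a$, because $\Theta_a(P)=\sum_\xi z^\xi P^{[\xi]}$.

2. Let $G_{\mathfrak P}\subset G_m^s$ be the decomposition group. For $g\in G_{\mathfrak P}$, write $g^2b=(g_i^2b_i)_i$. By (2.1), $g\Theta_bg^{-1}=\Theta_{g^2b}$. Since $g$ fixes $P$, we get $g^2\mathcal T=\mathcal T$.

3. Choose $i$ with $\partial P/\partial X_i\ne0$. This is possible because $P$ is not a $p$-th power. Let $\mathbf e_i$ be the $i$-th basis vector. Then $p^{m-1}\mathbf e_i\notin\mathcal T$.

To prove (3), note that $z^{p^{m-1}}=1+(z-1)^{p^{m-1}}$. The coefficient of $(z-1)^{p^{m-1}}$ in $\Theta_{p^{m-1}\mathbf e_i}(P)$ is therefore
$$
\sum_cc_iP_c=\frac{\partial P}{\partial X_i}\cdot(\theta j)_i,
$$
where $(\theta j)_i$ is $\theta j$ in the $i$-th tensor factor. The partial derivative is not divisible by $P$. We also have the classical identity $(\theta j)^6=j^4(j-1728)^3\Delta_{12}$, in which the discriminant form $\Delta_{12}$ is a unit of $\mathbb V_m$. So the coefficient is not in $\mathfrak P$, proving (3).

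Suppose that for each $l\ne i$ there is $g(l)\in G_{\mathfrak P}$ with $g(l)_i^2\not\equiv g(l)_l^2\pmod{p^n}$. Apply to $a$ the product over $l\neq i$ of the diagonal operators $g(l)^2-g(l)_l^2\cdot\mathrm{id}$. By (1) and (2),
$$
a_i\prod_{l\ne i}\big(g(l)_i^2-g(l)_l^2\big)\,\mathbf e_i\in\mathcal T .
$$
The scalar has valuation at most $(s-1)(n-1)<m$. This contradicts (3).

Hence there is $l\ne i$ such that $g_i^2\equiv g_l^2\pmod{p^n}$ for all $g\in G_{\mathfrak P}$. Under $G_L\to G_{\mathfrak P}$, the characters $g\mapsto g_i^2$ are the $\psi_i$ modulo $p^m$, up to simultaneous inversion. Lemma 3.5 now applies. ∎

### 3.4 Proof of Theorem 3.1

Every subfamily of the $\mathcal E_i$ satisfies the hypotheses, so we argue by induction on the number of variables. Let $\Omega_s(d)\in[0,\infty]$ be the supremum of $\operatorname{ord}P(J)$ over nonzero $P$ of degree at most $d$ involving at most $s$ variables. Lemma 3.4 gives $\Omega_1(d)\le3d$.

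Let $P,Q$ be coprime nonzero polynomials in $s$ variables, of degrees at most $d,d_1\geq1$. The ideal $(P,Q)$ contains a nonzero polynomial in $s-1$ variables of degree at most $dd_1$. Indeed, take their resultant in $X_s$, or take one of them if it does not involve $X_s$. Thus
$$
\min\{\operatorname{ord}P(J),\operatorname{ord}Q(J)\}\le\Omega_{s-1}(dd_1).\tag{3.1}
$$

Now let $P$ be irreducible over $k$, of degree at most $d$, and suppose that it involves all $s\ge2$ variables. Scale it so that one coefficient is $1$.

*Case 1: $P$ is not defined over $\mathbb F$.* Let $\sigma$ be the $q_0$-power Frobenius, acting on the coefficients of polynomials and of elements of $R$. The $A_i$ are isogenous over $\mathbb F$, so $\sigma$ multiplies all their trivializations by the same unit. By (F2), there is $u\in\mathbb Z_p^\times$, independent of $i$, with $J_i^\sigma(t)=J_i(t^u)$. Both $\sigma$ and $t\mapsto t^u$ preserve $\operatorname{ord}$. Hence $\operatorname{ord}P^\sigma(J)=\operatorname{ord}P(J)$. Since $P$ and $P^\sigma$ are coprime, (3.1) gives $\operatorname{ord}P(J)\le\Omega_{s-1}(d^2)$.

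*Case 2: $P$ is modular.* Lemma 3.4 gives $\operatorname{ord}P(J)\le6d(2d)^\kappa$.

*Case 3: $P$ is defined over $\mathbb F$ and is not modular.* By Proposition 3.6, none of the finitely many primes of $\mathcal B\otimes_{\mathbb F}k$ above $(P)$ contains all the $P^{[\xi]}$. Since $k$ is infinite, some $k$-linear combination $Z$ of the $P^{[\xi]}$ lies outside all these primes.

Evaluation on the trivialized curves $\mathcal E_i$ gives a map $\operatorname{ev}:\mathcal B\otimes_{\mathbb F}k\to R$. Put $R_m=k[[(t-1)^{p^m}]]$, so that $R=\bigoplus_{\xi\bmod p^m}t^\xi R_m$. By (2.1), $\operatorname{ev}(P^{[\xi]})$ is the component of $P(J)$ in $t^\xi R_m$. The projections onto these components are $R_m$-linear. Therefore
$$
\operatorname{ord}\operatorname{ev}(Z)\ge\operatorname{ord}P(J)-p^m.
$$

Take $\mathcal C=\mathbb V_m\otimes k$. Substituting $j=\sum_cj_c$ in each variable of $P$ and using Lemma 3.3, we see that $Z\in\mathcal C_{dp^{5m}}^{\otimes s}$. Lemma 3.2 gives a polynomial $Q$ with
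$$
\deg Q\le spd\,p^{(s+5)m},\qquad\operatorname{ord}Q(J)\ge\operatorname{ord}P(J)-p^m .
$$
By the choice of $Z$, the polynomial $P$ does not divide $Q$. Also $p^m\le(q_0d)^{(C_1+1)(s-1)}$. So (3.1) gives
$$
\operatorname{ord}P(J)\le d'+\Omega_{s-1}(d'),\qquad d'=(q_0d)^{C_2s^2}.
$$

A polynomial of degree at most $d$ has at most $d$ irreducible factors. The three cases together give
$$
\Omega_s(d)\le d\,\big(6d(2d)^\kappa+d'+\Omega_{s-1}(d')\big).
$$
By induction, $\Omega_s(d)\le(q_0d)^{\kappa\alpha_s}$, where $\alpha_1=2$ and $\alpha_s=C_3s^2\alpha_{s-1}$. Finally, $\alpha_s\le(2s)^{C_0s}$ for a suitable $C_0$. ∎

## 4. The BDP measure of a weight-zero form

### 4.1 Definition

Let $N$ be a product of split primes different from $p$, and put $\mathfrak N=\prod\mathfrak l^{\operatorname{ord}_\ell N}$. Let $\mathcal M(N)$ be the module of $p$-adic modular forms $F$ over $\mathcal O$ of weight $0$ on $\Gamma_0(N)$ that are holomorphic at the cusps and have $a_n(F)=0$ whenever $p\mid n$.

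For $x\in\mathbb Z_p^\times$, write $[x]=\operatorname{rec}_{\mathfrak p}(x)\in\tilde\Gamma$. By class field theory, every element of $\tilde\Gamma$ has the form $\sigma_{\mathfrak a}[x]$, and
$$
\sigma_{\mathfrak a}[x]=1\iff\mathfrak a=(\alpha)\text{ and }x=\alpha/\bar\alpha\text{ for some }\alpha\in K^\times.\tag{4.1}
$$
The map $x\mapsto[x]$ has image of index $h$. Its kernel has order $w=|\mathcal O_K^\times|/2$, which is prime to $p$. In particular, $|\Delta|\le ph$.

For a fractional ideal $\mathfrak a$ prime to $p$, let $A_{\mathfrak a}/k$ be the reduction of $\mathbb C/\mathfrak a^{-1}$. Trivialize these curves compatibly with the quasi-isogenies induced by the identity of $\mathbb C$, as in [CH, §2.3]. For $c\in\mathbb Z_p^\times$, let $\mathcal E_{\mathfrak a}(c)$ be the deformation of $A_{\mathfrak a}$ over $\mathcal O[[t-1]]$ with parameter $t^{c/(\mathrm N\mathfrak a\sqrt{-D})}$.

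These curves are ordinary with endomorphism ring $\mathcal O_K$. So every isogeny $A_{\mathfrak a}\to A_{\mathfrak a'}$ is given by some $\beta\in K^\times$ for which $\beta\mathfrak a'\mathfrak a^{-1}$ is integral. Its degree is the norm of that ideal. By (F2), over any Artinian quotient of $\mathcal O[[t-1]]$,
$$
\beta\text{ lifts to }\mathcal E_{\mathfrak a}(c)\to\mathcal E_{\mathfrak a'}(c')\iff t^{c\beta}=t^{c'\bar\beta}.\tag{4.2}
$$

For $F\in\mathcal M(N)$, let $F_{\mathfrak a}(t)$ be its value on $\mathcal E_{\mathfrak a}(1)$ with the level structure lifting $A_{\mathfrak a}[\mathfrak N]$. By (F3), the measure $dF_{\mathfrak a}$ is supported on $\mathbb Z_p^\times$. Define a measure $\mathcal L(F)$ on $\tilde\Gamma$ by
$$
\int\phi\,d\mathcal L(F)=\sum_{\mathfrak a\in\operatorname{Cl}(K)}\int_{\mathbb Z_p^\times}\phi(\sigma_{\mathfrak a}[x])\,dF_{\mathfrak a}(x).
$$
Let $L_\chi(F)\in\Lambda$ be its image under $\sigma\mapsto\chi(\sigma)\pi(\sigma)$.

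Let $V_\ell$ be the operator given by $(V_\ell F)(E,H)=F(E/H[\ell],H/H[\ell])$. It multiplies the level by $\ell$ and acts on $q$-expansions by $q\mapsto q^\ell$. Taking $\beta=\alpha$ and $\beta=1$ in (4.2) gives
$$
F_{\alpha\mathfrak a}(t)=F_{\mathfrak a}(t^{\alpha/\bar\alpha}),\qquad (V_\ell F)_{\mathfrak a}=F_{\mathfrak a\mathfrak l}.\tag{4.3}
$$
In the second formula, $V_\ell F$ is evaluated using the subgroup $A_{\mathfrak a}[\mathfrak N\mathfrak l]$. The formula holds for split $\ell\neq p$. It also holds for a squarefree product of ramified primes in place of $\ell$, since the corresponding subgroup is still cyclic.

By (4.1) and (4.3), $\mathcal L(F)$ is independent of the chosen ideal class representatives. It is unchanged if $F$ is viewed at a higher level. Moreover,
$$
L_\chi(V_\ell F)=\gamma_\ell L_\chi(F)\qquad(\ell\ne p\text{ split}).\tag{4.4}
$$

For an admissible newform $f$, (F1) and (F3) show that
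$$
F_f=\sum_{p\nmid n}b_n(f)q^n\in\mathcal M(N).
$$
The BDP measure is $\mathscr L_{\mathfrak p}(f)=(\sqrt{-D})^r\mathcal L(F_f)$; see [CH, Definition 3.7] and [Ng, §4.4]. Thus $L_\chi(f)=L_\chi(F_f)$.

### 4.2 The invariants of $L_\chi(F)$

Let $\mathrm{Ha}$ be the Hasse invariant. For $F\in\mathcal M(N)$, the reduction $\bar F$ is a function on $X_0(N)_k$ with poles only at supersingular points. So $\mathrm{Ha}^e\bar F$ is a holomorphic modular form for large $e$.

**Theorem 4.1.** *For every $F\in\mathcal M(N)$,*
$$
\mu(L_\chi(F))=\min_nv(a_n(F)).
$$
*If $\bar F\ne0$ and $\mathrm{Ha}^e\bar F$ is holomorphic, with $e\ge1$, then $\lambda(L_\chi(F))<(pDNe)^{(ph)^{C_4ph}}$.*

*Proof.* By linearity and (F1), we may assume $\bar F\ne0$. It then suffices to prove the stated bound for the $T$-adic order of $L_\chi(F)$ modulo $\varpi$. We work modulo $\varpi$ throughout.

*Step 1: passage to a Serre–Tate expansion.* Write each $\delta\in\Delta$ as $\sigma_{\mathfrak a}[b]^{-1}$, and put $F_\delta(t)=F_{\mathfrak a}(t^b)$. By (4.1) and (4.3), this series depends only on $\delta$. Set
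$$
\Sigma(t)=\sum_{\delta\in\Delta}\bar\chi(\delta)\bar F_\delta(t)\in R .
$$

Let $n\ge2$, and let $U=x+p^n\mathbb Z_p$ with $x$ a unit. By (4.3), $dF_{\mathfrak a}$ is invariant under the kernel of $[\,\cdot\,]$. So the definition gives $\mathcal L(F)(\delta[U])=w\,dF_\delta(U)$.

The group $[1+p^n\mathbb Z_p]$ is torsion-free and pro-$p$. Hence the inverse image of $\pi[U]$ in $\tilde\Gamma$ is the disjoint union of the sets $\delta[U]$, and $\bar\chi$ is constant on each of them. Therefore
$$
\overline{L_\chi(F)}(\pi[U])=w\,\bar\chi([x])\,d\Sigma(U).
$$

The set $\pi[U]$ is a coset of a subgroup of $\Gamma$ of index $p^{n'}\le hp^n$. Suppose that $T^{hp^n}$ divides $\overline{L_\chi(F)}$. Since $T^{p^{n'}}=(1+T)^{p^{n'}}-1$, the left side vanishes for all $U$. The measure $d\Sigma$ is supported on units, so it vanishes on every coset of $p^n\mathbb Z_p$. This means that $\operatorname{ord}\Sigma\ge p^n$.

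If $\Sigma\neq0$, take the least $n\geq2$ with $p^n>\operatorname{ord}\Sigma$. We conclude that
$$
\operatorname{ord}_T\overline{L_\chi(F)}<hp^2(1+\operatorname{ord}\Sigma).\tag{4.5}
$$

*Step 2: ramified primes.* Let $\mathfrak d$ run over the squarefree products of ramified primes. By (4.1), the elements $\sigma_{\mathfrak d}$ are distinct and form a subgroup $\Delta_0\subset\Delta$. This subgroup contains $\sigma_{\mathfrak c}$ for every ideal $\mathfrak c=\bar{\mathfrak c}$ prime to $p$.

Choose representatives $\delta_i=\sigma_{\mathfrak a_i}[b_i]^{-1}$ of $\Delta/\Delta_0$, where $1\le i\le s$ and $s\le ph$. Put $\mathcal E_i=\mathcal E_{\mathfrak a_i}(b_i)\bmod\varpi$, and
$$
F^\dagger=\sum_{\mathfrak d}\bar\chi(\sigma_{\mathfrak d})V_{\mathrm N\mathfrak d}\bar F .
$$
This is a function on $X_0(N')_k$, where $N'=N\prod_{\ell\mid D}\ell$. Give $\mathcal E_i$ the level structure lifting $A_{\mathfrak a_i}[\mathfrak N\prod_{\ell\mid D}\mathfrak l]$. By (4.3),
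$$
\Sigma=\sum_{i=1}^s\bar\chi(\delta_i)F^\dagger(\mathcal E_i).\tag{4.6}
$$

The $q$-expansion of $\bar F$ is nonzero and has no constant term. Its lowest term is therefore also the lowest term of $F^\dagger$. So $F^\dagger$ is nonconstant.

Prime-to-$p$ isogenies respect the Hasse invariant, so $\mathrm{Ha}^eF^\dagger$ is holomorphic. The Hasse invariant has simple zeros on the moduli stack, at the points where $S(j)$ vanishes. Hence $S(j)^eF^\dagger$ is regular away from the cusps. The function $F^\dagger$ itself is regular at the cusps.

*Step 3: the hypotheses of Theorem 3.1.* The curve $A_{\mathcal O_K}$ has a model over $\mathbb F_{p^h}$. Since it is ordinary, all its endomorphisms are defined over that field. So the $A_{\mathfrak a}$ have mutually isogenous models over it, and we may take $q_0=p^h$.

We verify (D) with $\kappa=|\Delta|+1$. Let $\beta:A_{\mathfrak a_i}\to A_{\mathfrak a_l}$ have degree $M$, with $i\ne l$. Put
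$$
\mathfrak b=\mathfrak a_i\mathfrak a_l^{-1},\qquad\mathfrak c=\beta\mathfrak b^{-1},\qquad z=\frac{b_i\beta}{b_l\bar\beta}.
$$
The ideal $\mathfrak c$ is integral of norm $M$.

The element $\delta_i/\delta_l=\sigma_{\mathfrak b}[b_l/b_i]$ is killed by $|\Delta|$. By (4.1), there is $\alpha$ with $\mathfrak b^{|\Delta|}=(\alpha)$ and $(b_l/b_i)^{|\Delta|}=\alpha/\bar\alpha$. Then $y=\beta^{|\Delta|}/\alpha$ generates $\mathfrak c^{|\Delta|}$, and
$$
z^{|\Delta|}=y/\bar y .
$$

Suppose that $z=1$. Then $y=\bar y$, so $\mathfrak c=\bar{\mathfrak c}$. Write $\beta=p^\nu\beta'$ with $\beta'$ prime to $p$. We have $b_l/b_i=\beta'/\bar\beta'$, and (4.1) gives $\delta_i/\delta_l=\sigma_{p^{-\nu}\mathfrak c}^{-1}\in\Delta_0$. This contradicts $i\ne l$. So $z\ne1$.

If $z$ is a root of unity, or if $z\notin1+p\mathbb Z_p$, then $|z-1|_p\ge1/2$. Otherwise $y\ne\bar y$, and
$$
|z-1|_p\ge|z^{|\Delta|}-1|_p\ge|y-\bar y|_p\ge\mathrm N(y-\bar y)^{-1}\ge(4M^{|\Delta|})^{-1}.
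$$
Also $|\bar\beta|_p\ge1/M$. If $\beta$ lifts modulo $(t-1)^n$, then (4.2) gives
$$
n\le|b_i\beta-b_l\bar\beta|_p^{-1}\le4M^{|\Delta|+1}\le(2M)^\kappa .
$$
This is (D).

*Step 4: conclusion.* In §3.1, take the function field of $X(N')_k$. Its Galois group over $k(j)$ has order at most $(ND)^3$. By Step 2, $F^\dagger\in\mathcal C_e$.

Let $F_i^\dagger$ be the copy of $F^\dagger$ in the $i$-th factor of $\mathcal C^{\otimes s}$, and put
$$
Z=\sum_i\bar\chi(\delta_i)F_i^\dagger\in\mathcal C_e^{\otimes s}.
$$
It is nonzero because $F^\dagger$ is nonconstant. Since $R$ is strictly henselian, the level structures on the $\mathcal E_i$ extend to full level $N'$ structures. They define a map $\operatorname{ev}:\mathcal C^{\otimes s}\to R$, and $\operatorname{ev}(Z)=\Sigma$ by (4.6).

Lemma 3.2 and Theorem 3.1 give
$$
\operatorname{ord}\Sigma\le\big(p^h\cdot spe(ND)^{3s}\big)^{(ph+1)(2s)^{C_0s}}.
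$$
In particular $\Sigma\ne0$. Since $s\le ph$ and $ph\ge2$, the theorem follows from (4.5). ∎

## 5. Newforms

Let $f_1,f_2$ be admissible, and put
$$
F_i^*=\prod_{\ell\mid N_1N_2}\big(1-b_\ell(f_i)V_\ell+\epsilon_\ell\ell^{-1}V_\ell^2\big)F_{f_i}
=\sum_{(n,\,pN_1N_2)=1}b_n(f_i)q^n,
$$
where $\epsilon_\ell$ refers to the level of $f_i$. Both forms lie in $\mathcal M((N_1N_2)^3)$. By (4.4), $L_\chi(F_i^*)=L_i^*$.

The next lemma makes our bounds independent of the weight and of the power of $p$ in the level.

**Lemma 5.1.** *The form $\mathrm{Ha}^{4p^2}\bar F_i^*$ is holomorphic.*

*Proof.* For large $e$, the form $\mathrm{Ha}^e\bar F_{f_i}$ is a holomorphic mod $p$ eigenform of level $N_i$. By [Ed, Theorem 3.4], every mod $p$ eigensystem of that level is, away from $p$, a twist by a power of $\theta$ of one of weight at most $p+1$. So there are an eigenform $g$ of weight at most $p+1$ and an integer $a$ such that $T_n$ acts on $g$ by $n^{-a}\bar b_n(f_i)$ for $(n,pN_i)=1$.

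After multiplying by a power of $\mathrm{Ha}$ if necessary, we may assume that the weight lies in $[2,p+1]$. We may then take $g$ to be an eigenvector for all Hecke operators. Either $a_1(g)\ne0$, and we normalize $g$, or $g$ has constant $q$-expansion.

In the second case, $g$ is a multiple of a power of $\mathrm{Ha}$, and its eigenvalues are $\sigma_1(n)/n$, where $\sigma_1$ is the sum of divisors. We then replace $g$ by the Eisenstein series of weight $p+1$ with $a_1=1$ if $p\ge5$, or by $\Delta_{12}$ if $p\le3$. These forms have $n$-th coefficient congruent to $\sigma_1(n)$ for $p\nmid n$, so we need only replace $a$ by $a-1$.

In both cases we may take $1\le a\le p-1$. Let $g^*$ be obtained from $g$ by deleting the coefficients whose index is not prime to $N_1N_2$. It is holomorphic of the same weight, at a higher level prime to $p$. The form $\theta^ag^*$ has the same $q$-expansion as $\bar F_i^*$. It is holomorphic of weight at most
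$$
(p-1)(p+1)+\max(p+1,12)\le4p^2 .
$$
By (F1), it equals $\mathrm{Ha}^e\bar F_i^*$ for some $e\le4p^2$. ∎

**Proof of Theorem 1.** Choose $C$ so that the bound in Theorem 4.1, for level $N^3$ and $e=4p^2$, is at most $B(N)/(2p^2h^2)$ for every $N$.

(a) Take $f_1=f_2=f$. The form $F_1^*$ then lies in $\mathcal M(N^3)$ and has first coefficient $1$. Theorem 4.1 and Lemma 5.1 give $\mu(L_1^*)=0$ and $\lambda(L_1^*)<B(N)/(2p^2h^2)$. Since $L_\chi(f)$ divides $L_1^*$ in $\Lambda$, we obtain
$$
\mu(L_\chi(f))=0,\qquad\lambda(L_\chi(f))<B(N)/(2p^2h^2).\tag{5.1}
$$

(b) Theorem 4.1, applied to $F_1^*-F_2^*$, gives
$$
\mu(L_1^*-L_2^*)=\min_{(n,\,pN_1N_2)=1}v\big(b_n(f_1)-b_n(f_2)\big).
$$
The $b_n$ are multiplicative. For $\ell\nmid pN_1N_2$ they satisfy
$$
b_{\ell^{a+1}}=b_\ell b_{\ell^a}-\ell^{-1}b_{\ell^{a-1}},
$$
a recursion that does not involve the weight. So the minimum may be taken over primes $n=\ell$. By Chebotarev's theorem and continuity, it equals the minimum in (b).

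(c) The two representations have the same determinant. By the Brauer–Nesbitt theorem, $\bar\rho_{f_1}\cong\bar\rho_{f_2}$ if and only if their traces agree. As in (b), this is equivalent to $\bar F_1^*=\bar F_2^*$.

If this equality holds, then $L_1^*\equiv L_2^*\pmod\varpi$. Both reductions are nonzero by Theorem 4.1. Comparing their $T$-adic orders gives the $\lambda$-formula.

If it fails, apply Theorem 4.1 and Lemma 5.1 to $F_1^*-F_2^*$. They show that $L_1^*-L_2^*$ has a unit coefficient in some degree less than $B(N_1N_2)$. ∎

**Proof of Corollary 2.** Choose a splitting $\tilde\Gamma=\Delta\times\Gamma$, and write $\psi=\chi\psi_0$ accordingly. Let $p^n$ be the order of $\psi_0$. We may choose $\mathcal O$ to contain the coefficients of $f$ and the values of $\chi$, with
$$
[\mathcal O:W(k)]\le ph\,[\mathbb Q(f):\mathbb Q].
$$

Suppose that $\mathscr L_{\mathfrak p}(f)(\psi)=0$. Then the Weierstrass polynomial of $L_\chi(f)$ vanishes at $\zeta-1$ for a root of unity $\zeta$ of order $p^n$. This element has degree $\varphi(p^n)$ over $W(k)[1/p]$. Hence
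$$
p^n/2\le\varphi(p^n)\le[\mathcal O:W(k)]\,\lambda(L_\chi(f)).
$$
The order of $\psi$ is at most $ph\cdot p^n$. By (5.1), it is less than $[\mathbb Q(f):\mathbb Q]B(N)$. This proves the first assertion.

Now assume the hypotheses of [CH]. For a finite-order character $\psi$ ramified at $p$, [CH, Theorem 4.9] expresses $\mathscr L_{\mathfrak p}(f)(\psi^{-1})$ as a nonzero multiple of a coordinate of the Bloch–Kato logarithm of $z_{f,\psi}$ at $\mathfrak p$. Our $\psi$ is ramified because its order exceeds $h$. Applying the first assertion to $\psi^{-1}$ gives $z_{f,\psi}\ne0$. ∎

**Remark 5.2.** The statement in [Ng] retains the unit $(\sqrt{-D})^r$. This makes no difference to $\mu$ and $\lambda$, or to congruences between forms of equal weight. For different weights it must in general be removed. Indeed, apply Theorem 4.1 to $(\sqrt{-D})^{r_1}F_1^*-(\sqrt{-D})^{r_2}F_2^*$ and consider the coefficient of $q$. A congruence modulo $\varpi^m$ between the unnormalized functions forces $(\sqrt{-D})^{r_1}\equiv(\sqrt{-D})^{r_2}\pmod{\varpi^m}$.
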